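\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{Roots of Dehn twists from a single shear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Margalit and Schleimer proved that every Dehn twist on a closed orientable
surface of genus $g\ge2$ has a nontrivial root. We give a direct proof. Put
$n=2g-1$, and glue the $i$th bottom edge of the cylinder
$(\R/n\Z)\times[1,2]$ to its $2i$th top edge. The result has genus $g$, and
$(x,y)\mapsto(x+y,y)$ is an $n$th root of the twist about the nonseparating
core curve. The same formula with $n=2$ handles separating curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_g$ be the closed connected oriented surface of genus $g$, and let
$\Mod(S_g)$ be its mapping class group. A \emph{curve} is a simple closed
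curve that does not bound a disk, and $T_c$ is the Dehn twist about the
curve $c$.

\begin{theorem}[Margalit--Schleimer \cite{MS}]
If $g\ge2$, every Dehn twist $T_c\in\Mod(S_g)$ has a nontrivial root. More
precisely, $T_c=h^n$ for some $h\in\Mod(S_g)$, where $n=2g-1$ if $c$ is
nonseparating and $n=2$ if $c$ is separating.
\end{theorem}

Since $n\ge2$ and $T_c$ has infinite order, $h$ is not a power of $T_c$.

\subsection*{Known proofs}
The separating case is classical: turn one side of $c$ through the angle
$\pi$. For nonseparating curves there are the following approaches.

\begin{enumerate}
\item The geometric proof in \cite{MS} rotates a $(4g-2)$-gon to get a
periodic map of $S_{g-1}$. It removes disks around two fixed points, isotopes
the map to fractional twists near the two new boundary circles, and glues
these circles together. To check it, one must find the rotation angles at
the two points by following the corners of the polygon around them; see
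\cite[\S2]{MR}.

\item The algebraic proof in \cite{MS} starts from the relation
$(T_{c_1}^2T_{c_2}\cdots T_{c_{2g-1}})^{2g-1}=T_c^2$ for a chain of curves
$c_i$, which comes from the Artin group of type $B$. The deduction is short,
but the quoted relation already says that $T_c^2$ has a root of odd degree.
This is the argument used recently in \cite[Lemma 3.1]{Y}. Monden
\cite[\S4]{Mo} similarly derives a cube root from the star relation.

\item McCullough and Rajeevsarathy \cite{MR}, using orbifold covers, and
Monden \cite{Mo}, using pseudo-periodic maps, classified all the roots up to
conjugacy. The degree is always odd and at most $2g-1$.

\item Graf \cite[\S6.4.3]{Gr} obtains roots from A'Campo's
t\^ete-\`a-t\^ete twists. These are maps of surfaces with boundary, defined
by ribbon graphs with a suitable symmetry.
\end{enumerate}

\subsection*{What is new}
The contribution is the proof; the roots themselves are covered by the
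classification in (3). We build $S_g$ from the annulus in which the twist
takes place. One linear formula then defines the root on the whole surface,
and its $n$th power is the formula that defines a Dehn twist. We glue the
edges by the doubling map $i\mapsto2i$, so that checking that the root is well
defined amounts to the identity $2(i+1)=2i+2$. There is no auxiliary periodic
map to construct, no rotation angle at a fixed point to compute, and no
fractional twists to match. No relation among twists, covering theory or
ribbon graph is used.

Shearing cylinders is an old idea. It underlies the affine multitwists of
Thurston \cite{Th} and Veech \cite{Ve}. Graf, whose approach is the closest to
ours, realizes a t\^ete-\`a-t\^ete twist by shearing each annulus
complementary to its graph \cite[\S4.1]{Gr}. To my knowledge, the doubling
model has not previously been used to prove the theorem.

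\section{The proof}

Besides the definition of a Dehn twist, we use only the classification of
surfaces and its standard consequence, the change of coordinates principle
\cite[\S1.3]{FM}: two curves in $S_g$ are related by an
orientation-preserving homeomorphism if both are nonseparating, or if both
separate $S_g$ into pieces of genera $a$ and $g-a$. Such a homeomorphism
conjugates one twist to the other, so it suffices to treat one curve of each
type. Left and right twists are mutually inverse, so handedness does not
matter.

\subsection*{The shear}
For an integer $n\ge2$, let
\[
A=(\R/n\Z)\times[1,2],\qquad h\colon A\to A,\qquad h(x,y)=(x+y,\,y),
\]
and let $c$ be the core circle $y=3/2$. The map $h$ is an
orientation-preserving homeomorphism that shifts the bottom circle by $1$ and
the top circle by $2$. Since $x$ is taken modulo $n$,
\[
h^n(x,y)=\bigl(x+n(y-1),\,y\bigr).
\]
This map fixes both boundary circles pointwise and makes one full turn between
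them. It is the standard Dehn twist of $A$.

Suppose we divide $\partial A$ into edges and glue them in pairs, reversing
the boundary orientation. The result is a closed connected oriented surface
$S$. \emph{If $h$ permutes the pairs of glued points, then it descends to a
homeomorphism of $S$, and $h^n=T_c$ in $\Mod(S)$.} (To confine the twist to an
embedded closed annulus, deform the function $y-1$ linearly to one that is $0$
near $y=1$ and $1$ near $y=2$. This isotopy fixes $\partial A$, so it descends
to $S$.) It remains to choose the gluing.

\subsection*{Nonseparating curves}
Take $n=2g-1$ and glue
\begin{equation}\tag{$*$}
(i+t,\,1)\sim(2i+t,\,2)\qquad(i\in\Z/n\Z,\quad 0\le t\le1).
\end{equation}
Since $n$ is odd, doubling permutes $\Z/n\Z$. So $(*)$ pairs the $n$ bottom
edges with the $n$ top edges. It reverses the boundary orientation, because
the bottom and top of $A$ are oriented in opposite directions.

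The map $h$ sends the pair of points in $(*)$ to
\[
(i+1+t,\,1)\quad\text{and}\quad(2i+2+t,\,2),
\]
which is the pair in $(*)$ with $i+1$ in place of $i$. Hence $h$ descends to
an $n$th root of $T_c$.

The segment $\{1/2\}\times[1,2]$ closes up to a loop that crosses $c$ once, so
$c$ is nonseparating. To find the genus, note that $(*)$ gives
\[
(2i+1,\,2)\sim(i+1,\,1)\sim(2i+2,\,2).
\]
As $2i+1$ runs over all of $\Z/n\Z$, every top vertex is identified with the
next one. Every bottom vertex is identified with a top vertex, so $S$ has just
one vertex. Adding the edge $\{0\}\times[1,2]$ gives a cell structure with one
vertex, $n+1$ edges and one face. Thus $\chi(S)=1-n=2-2g$, and $S$ has genus
$g$.

\subsection*{Separating curves}
This is the classical half-turn, written in the same coordinates. Let $g=a+b$
with $a,b\ge1$, and take $n=2$. Divide the bottom circle into $4a$ equal edges
and the top circle into $4b$ equal edges. Glue each edge to the opposite edge
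of the same circle by the direction-reversing isometry. The lower half of $A$
becomes the standard model of $S_a$, a $4a$-gon with opposite sides glued, with
a central disk removed. The upper half likewise becomes $S_b$ minus a disk. So
$c$ separates $S$ into pieces of genera $a$ and $b$.

The map $h$ is a half-turn on the bottom circle and the identity on the top
circle, so it permutes the glued pairs. Hence it descends to a square root of
$T_c$. This proves the theorem. \qed

\section{An illustration}

For $g=3$, the gluing $(*)$ is shown below. The left and right ends of the
strip are joined, and edges with equal labels are glued by translation.
\[
\begin{array}{ccccc}
0&3&1&4&2\\ \hline
\multicolumn{1}{|c|}{\rule{0pt}{2.4em}\hspace{2em}}&
\multicolumn{1}{c|}{\hspace{2em}}&
\multicolumn{1}{c|}{\hspace{2em}}&
\multicolumn{1}{c|}{\hspace{2em}}&
\multicolumn{1}{c|}{\hspace{2em}}\\ \hline
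0&1&2&3&4
\end{array}
\]
Moving one step to the right along the bottom adds $1$ to the label modulo $5$.
So does moving two steps along the top. The shear therefore respects the
gluing. After five shears the bottom has gone around once and the top twice,
and the difference is one Dehn twist.

\end{document}
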